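# Membrane Instantons in ABJM Wilson Loops in Arbitrary Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatsuda, Honda, Moriyama and Okuyama conjectured, from numerical fits, that the half BPS Wilson loops of ABJM theory are open topological string amplitudes of local $\mathbb P^1\times\mathbb P^1$, with all membrane instantons absorbed into a shift of the chemical potential. We prove this from the matrix model. The proof covers every real level $k>2$, integer levels included, and every representation in the range of convergence of the matrix integral. No ansatz for the large $N$ expansion is made. We also show that the instanton series converge, so that the conjectured formula holds as an identity and not only as an asymptotic expansion.

## 1 Introduction

Localization reduces supersymmetric observables of ABJM theory [1] on $S^3$ to a matrix model [2, 3]. Its 't Hooft expansion is that of the topological string on local $\mathbb P^1\times\mathbb P^1$ [4]. Its M-theory regime is described by an ideal Fermi gas with fugacity $z=e^\mu$ [5]. There one meets worldsheet instantons of weight $e^{-4\mu/k}$, membrane instantons of weight $e^{-2\mu}$, and their bound states. For the partition function, the bound states were found to be absorbed by an effective chemical potential $\mu_{\rm eff}$ [6], later identified with a quantum A-period [7].

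Our subject is the unnormalized vacuum expectation value (VEV) of the half BPS Wilson loop in a representation $R$,
$$
\langle W_R\rangle_N=\frac1{N!^2}\int\prod_{i=1}^N\frac{dt_i\,dt_i'}{(2\pi)^2}\frac{w(t_i)}{w(t_i')}\Big(\det\frac1{2\cosh\frac{t_i-t_j'}2}\Big)^2 s_R,\qquad w(t)=e^{\frac{ikt^2}{4\pi}}.\tag{1.1}
$$
Here $s_R$ is the Schur function of the power sums $P_m=\sum_i(x_i^m-y_i^m)$, with $x_i=e^{t_i}$ and $y_i=-e^{t_i'}$. The Fresnel integrals are defined by inserting $e^{-\epsilon\sum(t_i^2+t_i'^2)}$ and letting $\epsilon\to0^+$. We call $R$ *admissible* if $2h(R)<k$, where $h(R)$ is its largest hook length. This is the convergence condition found in [8].

Hatsuda, Honda, Moriyama and Okuyama [8] expressed the grand canonical VEVs in hook representations through the Fermi gas resolvent, and all others as Giambelli determinants of these. They then conjectured that the VEVs equal the open string amplitudes of [9] with $\mu$ replaced by $\mu_{\rm eff}$, with no further membrane correction. Their evidence was a fit of the first few instanton orders, for at most four boxes and five values of $k$.

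The determinant structure has since been extended [10], and relations to closed string quantities have been found [11, 12]. The closest work to ours is by Boldis, Korchemsky and Testa. They derived exact functional relations for the multiply wound loops [13]. Combining these with an ansatz for the large $\mu$ expansion, they obtained instanton corrections of those loops analytically [14]. To our knowledge the conjecture of [8] has not been derived for general $R$, nor for any nontrivial $R$ to all orders at general $k$ without such an ansatz.

Let us state our result. Put
$$
q^r=e^{4\pi ir/k},\qquad [m]=q^{m/2}-q^{-m/2},\qquad Q=a^{-2}.
$$
Let $W_R^{\rm top}(a)$ be the normalized open string amplitude at Kähler parameter $Q$. It is $a^{|R|}$ times a formal power series in $Q$, with coefficients rational in $q^{1/2}$. Both $W_R^{\rm top}$ and $\mu_{\rm eff}$ are defined in section 2.

**Theorem.** *Let $k>2$ be real. There are constants $Q_0>0$ and $\mu_0$, and a function $J$ holomorphic in ${\rm Re}\,\mu>\mu_0$, all independent of $R$, with the following properties.*

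*(a) For admissible $R$, the coefficients of $W^{\rm top}_R$ are finite at $q=e^{4\pi i/k}$, and the series converges for $|Q|<Q_0$.*

*(b) For admissible $R$, including $R=\emptyset$, and for ${\rm Re}\,\mu>\mu_0$,*
$$
\sum_{N\ge0}e^{N\mu}\langle W_R\rangle_N=\sum_{n\in\mathbb Z}e^{J(\mu+2\pi in)}\,W_R^{\rm top}\Big(ie^{\frac2k(\mu_{\rm eff}+2\pi in)}\Big).\tag{1.2}
$$

*(c) With constants $A,B$ and $\delta=\min(2,4/k)$, uniformly in the half plane,*
$$
J(\mu)=\frac{2\mu^3}{3\pi^2k}+B\mu+A+O\big(|\mu|^2e^{-\delta\,{\rm Re}\,\mu}\big).\tag{1.3}
$$

The case $R=\emptyset$ and (c) say that $J$ is the modified grand potential of [6]. The term $n=0$ of (1.2), divided by $e^J$, is the formula conjectured in [8]. The other terms are the oscillating ones that restore periodicity in $\mu$, as in the formulations of [11, 14].

The proof has three steps. First, we attach a $2\times2$ $q$-difference equation to the matrix model, whose coefficients determine all Wilson loops. Second, we show that the topological string sum produces an equation of the same form. Finally, we match the two. The growth rate of solutions is $\frac2k{\rm Re}\,\mu_{\rm eff}$ on one side and $\log|a|$ on the other, which is the origin of the shift.

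Several tools come from earlier work. We use Riemann–Hilbert problems for integrable kernels [15] and the dual partition function of [16]. Such sums are tau functions of $q$-Painlevé III$_3$, and were conjecturally related to the ABJ partition function in [17]. Their expansion in Cauchy minors and their linear problem were developed in [18]. Playing two commuting shifts against each other is the idea behind the monodromization of the Harper equation [19].

Section 2 defines the topological string quantities, and section 3 collects the algebra common to both sides. Sections 4 and 5 treat the matrix model and the topological string. Section 6 completes the proof, and section 7 concludes.

## 2 Topological string quantities

### 2.1 Effective chemical potential

Let $|\kappa|=|\zeta|=1$ and $|z|\ge5$. On the circle $|v|=1$ consider
$$
\Lambda(v)=z+\kappa^{-1}(v+v^{-1})-\frac{\kappa^2}{\Lambda(v/\zeta)},\qquad
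\mathcal A(z;\kappa,\zeta)=\oint\frac{dv}{2\pi iv}\log\frac{\Lambda(v)}z .\tag{2.1}
$$
The first equation is a contraction on continuous functions with $|\Lambda|\ge2$, and its solution obeys $|\Lambda-z|\le5/2$. It is invariant under $(z,v,\Lambda)\to(-z,-v,-\Lambda)$. Hence $\mathcal A$ is a uniformly bounded holomorphic function of $z^{-2}$, vanishing at $z=\infty$ and continuous in $\kappa,\zeta$. The quantum A-period of [7] is
$$
\mu_{\rm eff}=\mu+\mathcal A\big(e^\mu;e^{i\pi k/4},e^{i\pi k}\big)=\mu-2\cos\tfrac{\pi k}2\,e^{-2\mu}-(4+5\cos\pi k)e^{-4\mu}+\cdots.\tag{2.2}
$$

By the *exponent* of a linear difference equation we mean $\lim n^{-1}\log\|M_n\|$, where $M_n$ is the product of $n$ consecutive transfer matrices. Consider
$$
\kappa(\phi_{j+1}+\phi_{j-1})=\big(z+\kappa^{-1}(\zeta^jv+\zeta^{-j}v^{-1})\big)\phi_j .\tag{2.3}
$$
It has a solution with $\kappa\phi_{j+1}/\phi_j=\Lambda(\zeta^jv)$. A continuous change of basis therefore makes the transfer matrix triangular, with diagonal $(\Lambda/\kappa)^{\pm1}$. If $\zeta$ is not a root of unity, equidistribution shows that the exponent of (2.3) is $\log|z|+{\rm Re}\,\mathcal A$, uniformly in $v$.

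### 2.2 Open string amplitudes

Write $\{x\}=x+x^{-1}-2$, $a_1=a$ and $a_2=a^{-1}$. For a pair of partitions $\lambda=(\lambda^1,\lambda^2)$ define
$$
Z_\lambda(a)=\prod_{r,r'=1}^2\ \prod_{(i,j)\in\lambda^r}\Big\{\frac{a_r}{a_{r'}}q^{\lambda^r_i+(\lambda^{r'})^T_j-i-j+1}\Big\}^{-1},\qquad Z(a)=\sum_\lambda Z_\lambda(a),
$$
$$
P_m(\lambda)=\frac{a^m+a^{-m}}{[m]}+[m]\sum_r\sum_{(i,j)\in\lambda^r}(a_rq^{j-i})^m .
$$
The $P_m(\lambda)$ are the power sums of the alphabet $a_rq^{\lambda^r_i-i+1/2}$. The amplitude is
$$
W_R^{\rm top}(a)=\frac1{Z(a)}\sum_\lambda Z_\lambda(a)\,s_R\big(P(\lambda)\big).\tag{2.4}
$$
Since $Z_\lambda=O(Q^{|\lambda|})$, each order in $Q$ is a finite sum.

Formula (2.4) is the topological vertex amplitude [20] of an outer brane on local $\mathbb P^1\times\mathbb P^1$ with equal Kähler parameters. One cuts the toric diagram into two strips along the edges carrying $\lambda^1,\lambda^2$, and the skew Cauchy identity turns the brane into the factor $s_R$. The framing and normalization are those of [8]. For instance, with $\ell=[2]^2/[1]^2$,
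$$
W^{\rm top}_\square=\frac a{[1]}(1+2Q+3Q^2+\cdots),\qquad
W^{\rm top}_{(2)}-W^{\rm top}_{(1,1)}=\frac{a^2}{[2]}\big(1+\ell Q+(2+2\ell)Q^2+\cdots\big).
$$
At $a=ie^{2\mu/k}$ these are the series quoted there.

## 3 Wilson loops from a difference equation

### 3.1 Cauchy ensembles

Given measures $\omega,\omega'$ on disjoint sets, define $\tau$ and a normalized average by
$$
\tau\langle O\rangle=\sum_N\frac1{N!^2}\int O\,\Big(\det\frac1{x_i-y_j}\Big)^2\prod_{i=1}^N\omega(dx_i)\,\omega'(dy_i).\tag{3.1}
$$
Let $Y=(f,g)$ be the matrix whose columns solve
$$
f(u)=\binom10+\int\frac{g(y)\,\omega'(dy)}{u-y},\qquad g(u)=\binom01+\int\frac{f(x)\,\omega(dx)}{u-x}.\tag{3.2}
$$
Iteration expresses $Y$ as a sum of *chains*, that is, integrals of products $1/((y_1-x_1)(x_2-y_1)(y_2-x_2)\cdots)$. As formal series in the measures, one has the standard identities
$$
\Big\langle\prod_i\frac{(u-x_i)(u'-y_i)}{(u-y_i)(u'-x_i)}\Big\rangle=\det\big(f(u),g(u')\big),\tag{3.3}
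$$
$$
\tau Y_{12}(u)=\sum_N\int\frac{\omega^{N+1}\omega'^N}{(N+1)!\,N!}\,\frac{\prod_{i<j}(x_i-x_j)^2\prod_{i<j}(y_i-y_j)^2}{\prod_{i,j}(x_i-y_j)^2}\,\frac{\prod_j(u-y_j)}{\prod_i(u-x_i)},\tag{3.4}
$$
and likewise for $Y_{21}$ with $x$ and $y$ exchanged. To obtain them, absorb the insertion into a bordered Cauchy determinant and expand. The closed loops sum to $\tau$, and one open chain remains. For (3.3), write $u-u'$ as the sum of the differences along that chain. In particular $\det Y=1$.

Expand $f=\sum f^{(j)}u^{-j}$ and $g=\sum g^{(j)}u^{-j}$, and write $f^{(1)}=(-\langle P_1\rangle,D)^T$ and $g^{(1)}=(C,\langle P_1\rangle)^T$. The left side of (3.3) generates $(-1)^j\langle e_jh_i\rangle$, with $e_j$ and $h_i$ the elementary and complete symmetric functions. In Frobenius notation this gives
$$
\langle s_{(m|l)}\rangle=(-1)^l\sum_{j=0}^l\det\big(f^{(l-j)},g^{(m+1+j)}\big),\qquad \langle P_1^2\rangle-\langle P_1\rangle^2=CD.\tag{3.5}
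$$

The averages obey the Giambelli formula $\langle s_{(m_1\cdots m_r|l_1\cdots l_r)}\rangle=\det\langle s_{(m_i|l_j)}\rangle$ for any measures [8, 21]. By [21], this is equivalent to a determinant formula for products of the insertions in (3.3). That formula is unchanged if each insertion is multiplied by $S(u)/S(u')$ for a scalar series $S=1+O(u^{-1})$. So Giambelli's formula survives a shift of the $P_m$ by constants, and so does (3.5), with $(f,g)\to(Sf,g/S)$.

Let $Y^0$ be the value of $Y$ at $u=0$, and let $\partial$ be the derivation that inserts $\sum x_i-\sum y_i$. Then
$$
\partial Y^0_{1j}=-C\,Y^0_{2j}.\tag{3.6}
$$
Indeed, the factor $x_i-y_i$ cuts a chain into one chain for $C$ and one for $Y^0_{2j}$. For $j=2$, the last unpaired $x$ supplies the constant term of $Y^0_{22}$.

### 3.2 Reduction to four quantities

Suppose that $L(u)=u\,{\rm diag}(0,1)+L_0+\Pi/u$ has determinant one, with $\Pi$ a projector of rank one. Suppose also that, through relative order $u^{-n}$ with $n\ge1$,
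$$
u\,g(q^{1/2}u)=L(u)\,g(q^{-1/2}u),\qquad u\,f(q^{-1/2}u)=L(u)^{-1}f(q^{1/2}u).\tag{3.7}
$$
Put $W=\langle P_1\rangle$. The order $u^0$ of (3.7) and $\det L=1$ give
$$
L=\begin{pmatrix}p/u&\beta+\beta'/u\\ \gamma+\gamma'/u&\ u-H+(1-p)/u\end{pmatrix},\qquad H=[1]W,\quad\beta=q^{-1/2}C,\quad\gamma=-q^{1/2}D,\tag{3.8}
$$
$$
\beta\gamma=p-1,\qquad\beta'\gamma'=p(1-p),\qquad\beta\gamma'+\gamma\beta'=-pH.\tag{3.9}
$$
At order $u^{1-j}$, the vector $g^{(j)}$ is multiplied by ${\rm diag}(q^{-j/2},-[j])$. It is thus a polynomial in the coefficients of $L$, provided $[1]\cdots[j]\neq0$. The same holds for $f^{(j)}$.

The determinants in (3.5) are invariant under diagonal conjugation of $L$. They are therefore polynomials in $H$, $p$, $\beta\gamma'$ and $\gamma\beta'$.

In both applications we shall find quantities $G$ and $\widetilde W$, with $G\not\equiv0$, such that
$$
p=G^2,\qquad\beta\gamma'=-GX_+,\qquad\text{where}\quad X_\pm=\pm G\big(\widetilde W-q^{\mp1/2}W\big).\tag{3.10}
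$$
Then (3.9) gives $\gamma\beta'=-GX_-$ and
$$
X_++X_-=HG,\qquad X_+X_-=-(1-G^2)^2.\tag{3.11}
$$
With the Giambelli formula we conclude that, for $h(R)\le n$,
$$
\langle s_R\rangle=\mathcal P_R(H,G,X_+,X_-).\tag{3.12}
$$
The polynomial $\mathcal P_R$ does not depend on the ensemble. Its coefficients have only the denominators $[j]$ with $j\le h(R)$, and these do not vanish for admissible $R$.

## 4 Half BPS Wilson loops I: the matrix model

### 4.1 Contours

The grand canonical form of (1.1) is (3.1) with
$$
\omega=z\,w(t)e^t\frac{dt}{2\pi},\qquad\omega'=\frac{e^{t'}}{w(t')}\frac{dt'}{2\pi},\qquad\tau=\Xi(z).
$$
Section 3.1 applies for $\epsilon>0$. After a Fourier transform of each $1/\cosh$, dominated convergence identifies the limit $\epsilon\to0$ with the Fermi gas expressions of [5, 8]. From these we need
$$
\Xi(z)={\rm Det}(1+z\rho),\qquad W(z)=z\langle0|(1+z\rho)^{-1}|0\rangle,\tag{4.1}
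$$
where $\rho$ is positive and of trace class, and $|0\rangle$ is a nonzero square integrable vector for $k>2$.

The limit can also be taken on the contours
$$
\Gamma:\ {\rm Im}\,t=\alpha\tanh{\rm Re}\,t,\qquad\Gamma':\ {\rm Im}\,t'=-\alpha'\tanh{\rm Re}\,t',\qquad\alpha,\alpha'>0,\quad\alpha+\alpha'<\pi .
$$
No pole is crossed. On them $w(t)$ and $1/w(t')$ decay like $e^{-k\alpha|t|/2\pi}$ and $e^{-k\alpha'|t'|/2\pi}$, and $x/(x-y)$ is bounded. At $\epsilon=0$, (3.2) is thus a Fredholm equation with bounded kernel, finite measure and determinant $\Xi(z)$. It has a unique bounded solution whenever $\Xi(z)\ne0$, in particular for ${\rm Re}\,z\ge0$.

The chains for the hook $(m|l)$ converge if $k\alpha/2\pi>m+\frac12$ and $k\alpha'/2\pi>l+\frac12$. For admissible $R$, one choice of contours serves all hooks in its Giambelli determinant. Then $\Xi\langle s_R\rangle$ is a Fredholm minor, so the left side of (1.2) is entire in $z$. All these quantities are continuous in $k$, and by Cauchy's theorem they do not depend on $\alpha,\alpha'$.

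Put $u=e^t$ and regard $f,g$ as functions of $t$. Initially $f$ is defined between $\Gamma'-i\pi$ and $\Gamma'+i\pi$, and $g$ between $\Gamma$ and $\Gamma+2\pi i$. Small deformations of the contours continue them across these boundaries, and the residue theorem gives
$$
g(t+2\pi i)-g(t)=izw(t)f(t),\qquad f(t+2\pi i)-f(t)=-\frac{i\,g(t+2\pi i)}{w(t+i\pi)}.\tag{4.2}
$$
These relations extend $f$ and $g$ to entire functions, of at most exponential growth on each horizontal strip. Dominated convergence in (3.2), with $\alpha,\alpha'$ chosen for each horizontal line, yields
$$
\begin{aligned}
{\rm Re}\,t\to+\infty:&\quad f\to\tbinom10\ \text{ for }-2\pi<{\rm Im}\,t<\pi,\qquad g\to\tbinom01\ \text{ for }0<{\rm Im}\,t<3\pi,\\
{\rm Re}\,t\to-\infty:&\quad Y\to Y^0\ \text{ for }-\pi<{\rm Im}\,t<2\pi .
\end{aligned}\tag{4.3}
$$
If $n<k/2$ we may take $k\alpha/2\pi>n$. Then $g=\sum_{j\le n}g^{(j)}u^{-j}+o(u^{-n})$ for $\alpha<{\rm Im}\,t<\alpha+2\pi$. Taking $k\alpha'/2\pi>n$ instead gives the analogous expansion of $f$.

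### 4.2 The difference equation

Let $\eta=2\pi i/k$, so that $e^\eta=q^{1/2}$ and $|\eta|<\pi$. Define
$$
L=Y(t+\eta)\,{\rm diag}(u^{-1},u)\,Y(t-\eta)^{-1}.\tag{4.4}
$$
Since $w(t+\eta)=u^{-2}w(t-\eta)$, the matrices $Y(t+\eta)\,{\rm diag}(u^{-1},u)$ and $Y(t-\eta)$ transform in the same way under (4.2). So $L$ is $2\pi i$-periodic. Having exponential growth, it is a Laurent polynomial in $u$.

Its extreme terms can be read off on the line ${\rm Im}\,t=\pi/2$. As ${\rm Re}\,t\to-\infty$, (4.3) gives
$$
uL\to\Pi=Y^0\,{\rm diag}(1,0)\,(Y^0)^{-1}.
$$
As ${\rm Re}\,t\to+\infty$, the entry $u$ of the diagonal matrix multiplies $g(t+\eta)$ and $f(t-\eta)$, and contributes $u\,{\rm diag}(0,1)+o(u)$. The entry $u^{-1}$ multiplies $f(t+\eta)$ and $g(t-\eta)$. By (4.2) and (4.3) these are $O(1+|u|^{1-k/4})$, so this contribution tends to zero. Thus section 3.2 applies for every $n<k/2$.

To find $G$ and $\widetilde W$, shift all integration variables in (1.1) by $\pm\eta$. This moves the centre of the regulator, which does not affect the limit. It multiplies the Gaussians by $(-1)^N\prod(y_i/x_i)^{\pm1}$, and $P_1$ by $q^{\pm1/2}$. Set
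$$
G=\frac{\Xi(-z)}{\Xi(z)},\qquad\widetilde W=W(-z).\tag{4.5}
$$
Using (3.3) and (3.6), we obtain
$$
Y^0_{11}=Y^0_{22}=G,\qquad q^{1/2}G\widetilde W=\Big\langle P_1\prod_i\frac{x_i}{y_i}\Big\rangle=GW-CY^0_{21}.
$$
Since $p=Y^0_{11}Y^0_{22}$ and $\gamma'=Y^0_{21}Y^0_{22}$, this is (3.10). Hence (3.11) and (3.12) hold for the matrix model.

### 4.3 The exponent

Eliminating $g$ from (4.2), one finds that $\phi(t)=e^{ikt^2/8\pi}f(t)$ satisfies
$$
e^{i\pi k/4}\big(\phi(t+2\pi i)+\phi(t-2\pi i)\big)=\Big(z+2e^{-i\pi k/4}\cosh\frac{kt}2\Big)\phi(t).
$$
This is (2.3) with the parameters of (2.2).

On the imaginary axis $|w|=|u|=1$. There $Y(t)$ differs from $(\phi(t),\phi(t-2\pi i))$ by a bounded matrix with bounded inverse. For irrational $k$, section 2.1 therefore gives
$$
\lim_{T\to\infty}\frac1T\log\|Y(iT)\|=\frac{{\rm Re}\,\mu_{\rm eff}}{2\pi}.
$$
By (4.4), the same limit can be computed in steps of $4\pi/k$. Hence
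$$
\text{the exponent of $L$ on $|u|=1$ is }\ \tfrac2k\,{\rm Re}\,\mu_{\rm eff}.\tag{4.6}
$$

This forces $H$ to be large. For ${\rm Re}\,z\ge0$, (4.1) gives $|G|\le1$, and then (3.11) gives $|X_\pm|\le|H|+2$. By (3.9) and (3.10), a diagonal conjugation makes $\|L\|=O(1+|H|)$ on the unit circle. Comparing with (4.6), we obtain
$$
|G|\le1,\qquad1+|H|\ge c\,|z|^{2/k}\qquad({\rm Re}\,z\ge0,\ |z|\ge5),\tag{4.7}
$$
with an absolute constant $c>0$. By continuity, this holds for all $k>2$.

## 5 Half BPS Wilson loops II: the topological string

Define
$$
F(a)=-\frac{Z(aq^{1/2})Z(aq^{-1/2})}{\{a^2\}Z(a)^2}=-Q+O(Q^2).
$$
For a parameter $\sigma\ne0$ and $n\in\frac12\mathbb Z$, define $c_n$ by
$$
c_0=1,\qquad c_{1/2}=\sigma,\qquad c_{n+1/2}\,c_{n-1/2}=F(aq^n)\,c_n^2,\tag{5.1}
$$
and put $\sigma'=c_{-1/2}=F(a)/\sigma$. Let
$$
\Theta_R=\sum_{n\in\mathbb Z}c_nW^{\rm top}_R(aq^n),\qquad\widetilde\Theta_R=\sum_{n\in\mathbb Z+1/2}c_nW^{\rm top}_R(aq^n),
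$$
omitting the subscript when $R=\emptyset$. We show that (3.11) and (3.12) hold with
$$
\langle s_R\rangle=\Theta_R/\Theta,\qquad W=\Theta_\square/\Theta,\qquad\widetilde W=\widetilde\Theta_\square/\widetilde\Theta,\qquad G=\widetilde\Theta/\Theta .\tag{5.2}
$$
We first take $k$ to be a quadratic irrational, and call such levels *good*. They are dense. Section 5.3 removes the restriction.

### 5.1 Particles and holes

Place particles $x$ on the sites $a_rq^{j+1/2}$ and holes $y$ on the sites $a_rq^{-j-1/2}$, with $j\ge0$. Give the sites the weights
$$
\varpi(aq^{\pm1/2})=\varpi(a^{-1}q^{\mp1/2})=\frac{\theta^{\pm1}}{a-a^{-1}},\qquad
\varpi\big(a_rq^{\pm(j+1/2)}\big)=\frac{\varpi(a_rq^{\pm(j-1/2)})}{E(a_rq^{\pm j})^2}\quad(j\ge1),\tag{5.3}
$$
where $E(u)=u+u^{-1}-a-a^{-1}$ and $\frac14<|\theta|<4$. Let $\omega$ and $\omega'$ have the masses $x\varpi(x)$ and $y\varpi(y)$. In both $\tau$ and $-\tau Y^0_{12}$, as well as in $-\tau Y^0_{21}$, a configuration then has weight
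$$
\frac{\prod_{i<j}\{x_i/x_j\}\prod_{i<j}\{y_i/y_j\}}{\prod_{i,j}\{x_i/y_j\}}\prod_i\varpi(x_i)\prod_j\varpi(y_j).\tag{5.4}
$$

For good $k$, the points $1,q,\dots,q^m$ are separated by at least ${\rm const}/m$. So $|[1]\cdots[m]|\ge{\rm const}^m$, and the factors $\{x/y\}^{-1}$ grow only polynomially in the site labels. Also $E(a_rq^j)=[j](a_rq^{j/2}-a_r^{-1}q^{-j/2})$, so the weights at label $j$ are at most $({\rm const}/|a|)^{2j+1}$. All the sums therefore converge absolutely for large $|a|$, and $Y$ is holomorphic off the circles $|u|=|a|^{\pm1}$.

A configuration is a pair of Maya diagrams, labelled by charges $(n_1,n_2)$ and partitions $\lambda$. We claim that its weight is
$$
\Omega(n_1,n_2)\,Z_\lambda(aq^n),\qquad n=\tfrac12(n_1-n_2),\tag{5.5}
$$
where $\Omega$ is the weight at $\lambda=\emptyset$.

Assign the position $a_rq^{n_r+j-i}$ to the box $(i,j)$ of $\lambda^r$. When a box is added at $u_0$, the products in $Z_\lambda$ telescope along its row and column, and $Z_\lambda(aq^n)$ is multiplied by
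$$
\lim_{u\to u_0}\frac{\{u/u_0\}}{\{q\}\,\mathcal Y(u)},\qquad
\mathcal Y(u)=\frac{\prod_{\rm addable}\{u/u_\square\}}{\prod_{\rm removable}\{u/u_\square\}}
=E(u)^2\prod_x\frac{\{q^{-1/2}u/x\}}{\{q^{1/2}u/x\}}\prod_y\frac{\{q^{1/2}u/y\}}{\{q^{-1/2}u/y\}}.
$$
Adding a box moves a particle, moves a hole, or creates a pair at $a_rq^{\pm1/2}$. In each case (5.3) shows that (5.4) changes by this same factor. This proves (5.5).

To compute $\Omega$, note that filling two empty sites $x,x'$ multiplies (5.4) by $\{x/x'\}$ times the two separate factors. Apply this to the lowest empty sites at $\lambda=\emptyset$, and use $Z_{(\square,\emptyset)}=Z_{(\emptyset,\square)}=1/(\{q\}\{a^2\})$. With $d=n_1-n_2$, the multiplicative second forward differences of $\Omega$ in the directions $11$, $22$ and $12$ are
$$
\{a^2q^{d+1}\}^{-1},\qquad\{a^2q^{d-1}\}^{-1},\qquad\{a^2q^d\}.
$$
Moreover $\Omega(0,0)=1$ and $\Omega(1,0)\Omega(0,1)=\{a^2\}^{-1}$. It follows that $\Omega$ depends only on $d$, with $\Omega_{d+1}\Omega_{d-1}=\Omega_d^2/\{a^2q^d\}$.

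The sector $(n_1,n_2)$ therefore has total weight
$$
i^{-4n^2}c_n\,Z(a),\qquad\text{with}\quad\sigma=\frac{i\theta\,Z(aq^{1/2})}{(a-a^{-1})Z(a)}.\tag{5.6}
$$
Now shift $P_m=\sum x^m-\sum y^m$ by the constant $(a^m+a^{-m})/[m]$. It becomes $q^{m(n_1+n_2)/2}P_m(\lambda)$, evaluated at $aq^n$. Summing over the sectors of total charge $0$ and $\pm1$, we get the first two formulas of (5.2), together with
$$
Y^0_{12}=Y^0_{21}=iG,\qquad\partial\log Y^0_{12}=q^{1/2}\widetilde W-W.\tag{5.7}
$$

### 5.2 The difference equation

Temporarily multiply the weights at label $j$ by $\mathfrak q^{j+1/2}$, and set
$$
L(u)=Y(q^{1/2}u)\,{\rm diag}\big(\mathfrak q/E(u),\,E(u)\big)\,Y(q^{-1/2}u)^{-1}.\tag{5.8}
$$
Each order in $\mathfrak q^{1/2}$ is rational in $u$. We check that there is no pole at $u_0=a_rq^j$.

Near a particle site $x$, $Y$ is a regular unimodular matrix times an upper unitriangular one, with entry $\varpi(x)/\log(u/x)$. Near a hole site the second factor is lower unitriangular. Write $\varepsilon=\log(u/u_0)$ and $\varpi_\pm=\varpi(q^{\pm1/2}u_0)$. After the regular matrices are removed, the only entry that can be singular is
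$$
\frac{\varpi_+E-\mathfrak q\varpi_-/E}\varepsilon\quad(j>0),\qquad
\frac{\mathfrak q\varpi_+/E-\varpi_-E}\varepsilon\quad(j<0),\qquad
\frac{\mathfrak q}E-\frac{\varpi_+\varpi_-E}{\varepsilon^2}\quad(j=0).
$$
All three are regular by (5.3).

At $\mathfrak q=1$, $L$ is thus a Laurent polynomial of the form required in section 3.2, with $\Pi=Y^0\,{\rm diag}(0,1)\,(Y^0)^{-1}$. The shift of the $P_m$ corresponds to
$$
S(u)=\exp\Big(-\sum_{m\ge1}\frac{a^m+a^{-m}}{m[m]u^m}\Big),\qquad\frac{S(q^{1/2}u)}{S(q^{-1/2}u)}=\frac u{E(u)},
$$
so $(Sf,g/S)$ satisfies (3.7). Now $p=-Y^0_{12}Y^0_{21}$ and $\gamma'=-Y^0_{21}Y^0_{22}$. Hence (3.6) and (5.7) give (3.10), and (3.11) and (3.12) follow.

Finally, $Y$ is continuous on $|u|=1$, where $\log|E|$ has mean $\log|a|$. By (5.8),
$$
\text{the exponent of $L$ on $|u|=1$ is }\ \log|a|.\tag{5.9}
$$

### 5.3 Convergence at all levels

The individual terms of (2.4) have poles at roots of unity. We bypass them by deriving a closed system of equations without small denominators. Fix a compact interval $K\subset(2,\infty)$ with the level of interest in its interior. Define power series $\Phi,\Psi,V$ in $Q$ by
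$$
F=-Q\Phi,\qquad W^{\rm top}_\square=\frac{a\Psi}{[1]},\qquad V=W^{\rm top}_{(2)}+W^{\rm top}_{(1,1)}-(W^{\rm top}_\square)^2.
$$
A subscript $n$ on these will denote $a\to aq^n$, and $W_n=W_\square^{\rm top}(aq^n)$.

By (3.5) and (3.9), $\langle P_1^2\rangle-\langle P_1\rangle^2=1-G^2$. Multiply this by $\Theta^2$ and take the coefficients of $\sigma^0$ and $\sigma^2$, replacing $a$ by $aq^{-1/2}$ in the latter. For $\nu=0$ and $\nu=\frac12$ respectively, this gives
$$
\sum_{n\in\mathbb Z+\nu}c_nc_{-n}\Big(V_n-1+\tfrac12(W_n-W_{-n})^2\Big)+\sum_{n\in\mathbb Z+\nu+1/2}c_nc_{-n}=0.\tag{5.10}
$$
Here $c_nc_{-n}$ is a product of $4n^2$ shifted copies of $F$.

Next put $s=\sigma/\sigma'$. For integer $n$, $c_n$ is $s^n$ times $2n^2$ shifted copies of $F$. For half-integer $n$, $c_n/\sigma'$ is $s^{n+1/2}$ times $2n^2-\frac12$ such copies. So the equation
$$
\widetilde\Theta/\sigma'=1+s+O(Q^4)=0\tag{5.11}
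$$
has a root $s_*(Q)$ near $-1$.

At this root $G=0$, and (3.9) gives $\beta\gamma=-1$ and $\beta'=\gamma'=0$. Then $L$ is a transfer matrix of (2.3) with $(z,\kappa,\zeta)=(-H,1,q)$. By (5.9), the holomorphic function $(H/a)e^{\mathcal A(H;1,q)}$ of $Q$ has modulus one. It equals one at $Q=0$, so
$$
\frac Ha\,e^{\mathcal A(H;1,q)}=1,\qquad\text{where}\quad\frac Ha=\frac{\sum_{n\in\mathbb Z}c_nq^n\Psi_n}{\sum_{n\in\mathbb Z}c_n}\bigg|_{s=s_*}.\tag{5.12}
$$

Equations (5.10)–(5.12) have the form
$$
V=1+QN_1,\qquad\Phi\Big(\frac{q^{1/2}\Psi_{1/2}-q^{-1/2}\Psi_{-1/2}}{[1]}\Big)^2=1+QN_2,\qquad s_*=-1+QN_3,\qquad\Psi=1+QN_4.\tag{5.13}
$$
Consider the Banach algebra of series $\sum b_dQ^d$ with norm $\sum|b_d|\varrho^d$. The shifts act on it isometrically, because $|q|=1$. By the power counting above, the $N_i$ are bounded holomorphic functions of $(V,\Phi,s_*,\Psi)$ on a fixed ball around $(1,1,-1,1)$. The bounds are uniform for small $\varrho$ and for $k\in K$, where $[1]$ stays away from zero.

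Substitute the last equation of (5.13) into the second, and solve that for $\Phi$. Since $\|Q\|=\varrho$, the system is then a contraction for some $\varrho>0$ independent of $k\in K$. It also determines the Taylor coefficients recursively, so its fixed point is our set of series.

The coefficients of $\Phi$ and $\Psi$ are therefore $O(\varrho^{-d})$, uniformly for good $k\in K$. They are rational in $q^{1/2}$, so by density they are finite and obey the same bound on all of $K$. Consequently $H,G,X_\pm$ are holomorphic, and continuous in $k\in K$, on
$$
\mathcal D=\{(a,\sigma):\ |a|>a_0,\ |\sigma|<8,\ |\sigma'|<8\}
$$
for some $a_0$ depending only on $K$. With $M=\max(|\sigma|,|\sigma'|)$, (5.1) and (5.2) give, uniformly on $\mathcal D$,
$$
\begin{gathered}
\Theta=1+O(Q),\qquad H=a\big(1+O(Q)\big),\qquad G=\sigma+\sigma'+O(QM),\\
X_+=a\big(\sigma+O(QM)\big),\qquad X_-=a\big(\sigma'+O(QM)\big).
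\end{gathered}\tag{5.14}
$$

For good $k$ and large $|a|$ we have shown that
$$
\Theta_R=\Theta\,\mathcal P_R(H,G,X_+,X_-).\tag{5.15}
$$
The coefficient of $\sigma^0$ on the left is $W^{\rm top}_R(a)$. On the right it is an average over the circle $|a\sigma|=1$. This average is holomorphic in $|a|>a_0$, and it is continuous in $k$ as long as $R$ is admissible. Cauchy's estimates and the same density argument now prove part (a), with $Q_0=a_0^{-2}$.

By analytic continuation in $(a,\sigma)$ and continuity in $k$, (3.11) and (5.15) hold on all of $\mathcal D$, for every $k\in K$ and every admissible $R$.

## 6 Membrane instantons

### 6.1 Matching the two sides

**Lemma.** *There is $H_0$, depending only on $K$, such that every solution $(H,G,X_\pm)$ of (3.11) with $|G|\le1$ and $|H|\ge H_0$ is attained at exactly one point of $\mathcal D$. This point is locally a holomorphic function of the solution, and is continuous in $k$.*

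*Proof.* By (3.11), $X_+$ and $X_-$ do not both vanish. We treat the case $|X_-|<2|X_+|$; the case $|X_+|<2|X_-|$ is the same with $\sigma'$ in place of $\sigma$. Considering $|G|\le\frac12$ and $|G|>\frac12$ in turn, (3.11) gives $\frac12\le|X_+|\le2|H|$.

By (5.14), any preimage has $|a\sigma|>\frac18$, since otherwise $|X_-|>2|X_+|$. In that region $M=O(\sigma)$, and the map
$$
(\log a,\log\sigma)\mapsto\big(\log H,\log(X_+/H)\big)
$$
is the identity plus a holomorphic term $O(Q)$. The target point is at least a fixed distance from the boundary of the region. By Cauchy's estimates and the contraction principle it has exactly one preimage, with the stated regularity.

At this preimage, both the value of $G$ and the prescribed value lie in $|G|\le3$ and solve
$$
G=\frac{X_+}H-\frac{(1-G^2)^2}{HX_+}.
$$
For large $|H|$ the right side is a contraction of that disc. So the two values agree, and then so do the values of $X_-$. ∎

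By (4.7), the lemma applies to the matrix model on the half strip
$$
\Sigma=\{{\rm Re}\,\mu>\mu_0,\ |{\rm Im}\,\mu|\le\pi/2\},
$$
with $\mu_0$ depending only on $K$. It gives functions $a(\mu)$ and $\sigma(\mu)$, continuous on $\Sigma$ and holomorphic inside. Define $J=\log\Xi(z)-\log\Theta(a,\sigma)$ there, with $\log\Xi$ real for $z>0$ and $\log\Theta$ small. From (3.12) and (5.15),
$$
\sum_Nz^N\langle W_R\rangle_N=e^{J(\mu)}\sum_{n\in\mathbb Z}c_nW^{\rm top}_R(aq^n).\tag{6.1}
$$

### 6.2 The shift of the chemical potential

Let $k$ be good and let $z$ be real and large. Then $X_-=-\overline{X_+}$, so $|\sigma/\sigma'|$ and $|\theta|$ are close to one. Near such a point, $(a,\sigma)$ lies in the region where section 5.2 applies.

The matrices (4.4) and (5.8) have the same $H$, $p$, $\beta\gamma'$ and $\gamma\beta'$, and $\beta\gamma=G^2-1\ne0$. So they are conjugate by a constant diagonal matrix, and their exponents (4.6) and (5.9) agree:
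$$
\log|a|=\tfrac2k\,{\rm Re}\,\mu_{\rm eff}.
$$
The holomorphic function $ae^{-2\mu_{\rm eff}/k}$ is therefore a constant phase on $\Sigma$. As $z\to+\infty$ we have $a/H\to1$. Also $H=2i\sin(2\pi/k)W$, with $W>0$ by (4.1). Thus
$$
a(\mu)=ie^{2\mu_{\rm eff}/k}.\tag{6.2}
$$
Both sides are continuous in $k$, so (6.2) holds for all $k\in K$.

### 6.3 The sum over periods

Define $T(a,\sigma)=(aq^{1/2},\sigma F(aq^{1/2}))$. By (5.1), $c_n\circ T=c_{n+1/2}/\sigma$. Hence $\Theta\circ T=\widetilde\Theta/\sigma$, and both $T$ and $T^{-1}$ act by
$$
(W,\widetilde W,G)\mapsto(\widetilde W,W,G^{-1}).
$$
By (4.5), this is also the effect of $z\to-z$ in the matrix model.

On the edge ${\rm Im}\,\mu=-\pi/2$ we have $|G|=1$, so one of $|\sigma|,|\sigma'|$ is close to one. Then one of the points $T^{\pm1}(a,\sigma)$ lies in $\mathcal D$. By uniqueness in the lemma, it equals $(a,\sigma)(\mu+i\pi)$. Since (6.2) gives $a(\mu+i\pi)=q^{1/2}a(\mu)$ and $q\ne1$, the point is $T(a,\sigma)$. Moreover, on this edge,
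$$
e^{J(\mu+i\pi)}=\frac{\sigma\,\Xi(-z)}{\widetilde\Theta}=\frac{\sigma\,\Xi(z)}\Theta=\sigma e^{J(\mu)}.
$$

By Morera's theorem, these relations extend $a$, $\sigma$ and $e^J$ to nonvanishing holomorphic functions on ${\rm Re}\,\mu>\mu_0$. They satisfy
$$
e^{J(\mu+2\pi in)}=c_n\,e^{J(\mu)},\qquad n\in\tfrac12\mathbb Z.\tag{6.3}
$$
The sum in (6.1) converges locally uniformly, because the $c_n$ decay like a Gaussian. So (6.1) continues to the whole half plane. Together with (6.2) and (6.3), it is part (b).

### 6.4 The grand potential

By (6.3), the second difference $J(\mu+i\pi)+J(\mu-i\pi)-2J(\mu)$ is a logarithm of $F(a(\mu))$. It therefore equals
$$
-\frac{4\mu}k+2\pi im+\sum_\xi b_\xi e^{-\xi\mu},\qquad m\in\mathbb Z.
$$
The sum is a convergent power series in $e^{-4\mu/k}$ and $e^{-2\mu}$ without constant term, so all $\xi\ge\delta$.

The term $e^{-\xi\mu}$ is the second difference of
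$$
j_\xi(\mu)=-\frac{e^{-\xi\mu}-e^{-\xi_0\mu}\big(1-(\xi-\xi_0)\mu\big)}{4\sin^2(\pi\xi/2)}.
$$
Here $\xi_0$ is an even integer nearest to $\xi$. The subtraction is omitted if $\xi\le1$, and a limit is taken if $\xi=\xi_0$. For $\xi>1$, Taylor's theorem bounds $j_\xi$ by ${\rm const}\cdot|\mu|^2e^{-\min(\xi,\xi_0){\rm Re}\,\mu}$, and $\min(\xi,\xi_0)\ge\max(\delta,\xi/2)$. After enlarging $\mu_0$, the series $\sum b_\xi j_\xi$ converges and is $O(|\mu|^2e^{-\delta{\rm Re}\,\mu})$. Hence
$$
J=\frac{2\mu^3}{3\pi^2k}-\frac{im\mu^2}\pi+\sum_\xi b_\xi j_\xi+\mu\,\mathsf B+\mathsf A,
$$
where $\mathsf A$ and $\mathsf B$ are $i\pi$-periodic, that is, holomorphic functions of large $z^2$.

On $\Sigma$ we have ${\rm Re}\,(J(\mu+i\pi)-J(\mu))=\log|\sigma|=O({\rm Re}\,\mu)$. So ${\rm Im}\,\mathsf B=O(\log|z|)$, and $\mathsf B$ is regular at $z^2=\infty$. Also $|\log\Xi|\le|z|\,{\rm Tr}\,\rho$ on $\Sigma$, so $\mathsf A=O(|z|)$ is regular there too. Finally ${\rm Im}\,J\to0$ along the real axis, which forces $m=0$. This proves (c) and completes the proof of the theorem.

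### 6.5 Implications

Extracting the coefficient of $e^{N\mu}$ in (1.2) and unfolding the sum gives, for large $\mu_1$,
$$
\langle W_R\rangle_N=\int_{\mu_1-i\infty}^{\mu_1+i\infty}\frac{d\mu}{2\pi i}\,e^{J(\mu)-N\mu}\,W^{\rm top}_R\big(ie^{2\mu_{\rm eff}/k}\big).\tag{6.4}
$$
The integral converges by (c), and the formula is exact at every $N$.

The term $\lambda=\emptyset$ of (2.4) and the hook formula give
$$
W^{\rm top}_R\big(ie^{2\mu_{\rm eff}/k}\big)=e^{2|R|\mu/k}\prod_{(i,j)\in R}\frac{e^{2\pi\sqrt{-1}\,(j-i)/k}}{2\sin(2\pi h_{ij}/k)}\;\Big(1+O(e^{-\delta\,{\rm Re}\,\mu})\Big),
$$
where $h_{ij}$ are the hook lengths. With (1.3) and (6.4), this yields the Airy form of the VEVs used in [8, 11, 22], now with controlled corrections.

## 7 Conclusion

We have shown that, relative to the grand potential, membrane instantons enter the half BPS Wilson loops only through $\mu_{\rm eff}$. This holds in all admissible representations and to all orders, and the resulting series converge. The reason is that a single matrix function $Y(t)$ obeys two difference equations. The one with step $2\pi i$ defines the quantum mirror map, and the one with step $4\pi i/k$ generates the Wilson loops. Both measure the same growth of $Y$.

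We have not evaluated the periodic functions $\mathsf A$ and $\mathsf B$. They belong to the closed string sector and are the same for every $R$.

Two extensions seem natural. For unequal ranks one should study the sectors of nonzero charge, and we expect the parameter $\mathfrak q$ of section 5.2 to become a power of $q$. The $1/6$ BPS loops are not functions of the $P_m$ alone, so the reduction (3.12) does not apply to them. This is consistent with the additional membrane corrections reported for those loops [14].
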